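\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}
\title{A sharp comparison estimate for singular $p$-Laplace equations on John domains and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
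Much of the regularity theory for $p$-Laplace type equations with measure data rests on comparing a solution $u$ with the solution $w$ of the homogeneous equation that has the same boundary values. For $1<p<3/2$, Nguyen and Phuc bounded $\nabla u-\nabla w$ in $L^{(p-1)^2/2}$ on a cube by data on a larger cube. We show that the gradient bound needs no enlargement, and we find its optimal exponents. It holds for all $1<p<2$, on every John domain, in $L^\ka$ for each $0<\ka<\frac{n(p-1)}{n-1}$, and in weak form at the endpoint. Consequences include endpoint bounds for $u-w$, a Sobolev--Poincar\'e inequality with small exponents, and the Lipschitz dependence of solutions on the datum in the optimal Marcinkiewicz spaces. Examples show that the exponents cannot be raised, and that for $u-w$ itself one must in general either enlarge the cube or subtract a constant.
\end{abstract}

\tableofcontents

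\section{Introduction and main results}

The subject of this paper is the equation
\begin{equation}\label{eq}
-\dv A(x,\nabla u)=\mu\quad\text{in }\Om,
\end{equation}
where $\Om\subset\RR^n$, $n\ge2$, is bounded and open and $\mu$ is a finite signed measure. Solutions are functions in $W^{1,p}_{\rm loc}(\Om)$ that satisfy \eqref{eq} in the sense of distributions. Throughout,
$$1<p<2,$$
and $A:\RR^n\times\RR^n\to\RR^n$ is a Carath\'eodory function such that, for some $\Lambda\ge1$,
\begin{gather}
|A(x,\xi)|\le\Lambda|\xi|^{p-1},\label{growth}\\
\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle\ge\Lambda^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.\label{mono}
\end{gather}
These conditions hold for the $p$-Laplacian, and they follow from the hypotheses on $A$ and $D_\xi A$ in \cite{NP}. No continuity in $x$ and no regularity of $\partial\Om$ is assumed.

We treat interior and boundary estimates together. A bounded open set $D$ is called \emph{admissible} for a solution $u$ in either of two cases:
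\begin{itemize}
\item $D\subset\Om$ and $u\in W^{1,p}(D)$;
\item $u\in W^{1,p}_0(\Om)$, in which case $u$ and $\mu$ are extended by zero and $D$ is arbitrary.
\end{itemize}
The \emph{replacement} of $u$ on $D$ is the unique $w\in u+W^{1,p}_0(D\cap\Om)$ with
$$\dv A(x,\nabla w)=0\quad\text{in }D\cap\Om.$$
We put $w=u$ outside $D\cap\Om$. The weak integrability exponents of the gradient of the fundamental solution, and of the fundamental solution itself, are denoted by
$$q=\frac{n(p-1)}{n-1},\qquad q^*=\frac{n(p-1)}{n-p}.$$

When $D$ is a ball or a cube of size $r$, the comparison estimate one looks for is
\begin{equation}\label{classical}
\Big(\fint_D|\nabla u-\nabla w|^\ka\Big)^{\frac1\ka}\lesssim\Big(\frac{|\mu|(D)}{r^{n-1}}\Big)^{\frac1{p-1}}+\frac{|\mu|(D)}{r^{n-1}}\Big(\fint_D|\nabla u|^\ka\Big)^{\frac{2-p}\ka},
\end{equation}
with an exponent $\ka<q$. Following Mingione's work \cite{M07} on $p\ge2$, Duzaar and Mingione \cite{DM} proved it for $p>2-\frac1n$ and $\ka=1$. Nguyen and Phuc \cite{NP1} reached $p>\frac{3n-2}{2n-1}$ with $\frac n{2n-1}<\ka<q$, and Dong and Zhu \cite{DZ} obtained $\ka=2-p$ in the same range of $p$. For smaller $p$, the estimate in \cite{NP2} has $\fint_D|\nabla u|^{2-p}$ as its last factor. In that range $2-p\ge q$, so this factor is infinite for the fundamental solution. Nguyen and Phuc later removed it at the price of a larger cube. We write $Q_r=x_0+(-r,r)^n$.

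\begin{theorem}[{\cite[Theorem 1.2]{NP}}]\label{NPthm}
Assume the structure conditions of \cite{NP}. Let $1<p<3/2$, $\ka=(p-1)^2/2$, $\Sigma\in(1,2]$ and $Q_{\Sigma r}\subset\Om$, and let $w$ be the replacement of $u$ on $Q_r$. Then
\begin{multline*}
\Big(\fint_{Q_r}|\nabla(u-w)|^\ka\Big)^{\frac1\ka}+\frac1r\Big(\fint_{Q_r}|u-w|^\ka\Big)^{\frac1\ka}\\
\lesssim\Big(\frac{|\mu|(Q_{\Sigma r})}{r^{n-1}}\Big)^{\frac1{p-1}}+\frac{|\mu|(Q_{\Sigma r})}{r^{n-1}}\Big(\fint_{Q_{\Sigma r}}|\nabla u|^\ka\Big)^{\frac{2-p}\ka}.
\end{multline*}
The bound for $u-w$ remains true if $|\nabla u|$ is replaced by $|u-\ell|/r$ with any $\ell\in\RR$.
\end{theorem}

This theorem is an ingredient of the potential estimates in \cite{NP4} and of the recent second order Calder\'on--Zygmund theory of De Filippis, Kuusi and Mingione \cite{DKM}. Further comparison estimates were obtained by Byun, Song and Youn \cite{BSY} for obstacle problems with $1<p\le2-\frac1n$, and in \cite{SYZ,Ba} for double phase equations with $p>2-\frac1n$. For $p\le\frac{3n-2}{2n-1}$, every estimate known to us either uses a larger set on the right or integrates $|\nabla u|^{2-p}$ in at least one variable. In particular, \eqref{classical} itself seems not to have been known in this range for any $\ka<q$.

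We prove \eqref{classical} for all $1<p<2$ and all $0<\ka<q$. It follows from a stronger inequality, which has optimal exponents and is valid on the following class of domains.

\begin{definition}
A bounded domain $D$ is a \emph{$J$-John domain}, $J\ge1$, if there is $x_0\in D$ such that every $x\in D$ is joined to $x_0$ by a curve $\Gamma:[0,l]\to D$, parametrized by arc length, with $\Gamma(0)=x$ and $\dist(\Gamma(\tau),\partial D)\ge\tau/J$ for all $\tau$.
\end{definition}

Balls and cubes are John domains with $J=J(n)$, and every bounded Lipschitz domain is a John domain. For a function $f$ on $D$, let $f^*(t)=\inf\{\tau\ge0:|\{|f|>\tau\}|\le t\}$ and
$$\|f\|_{L^{s,\infty}(D)}=\sup_{t>0}t^{\frac1s}f^*(t),\qquad\vertiii{f}_{L^{s,\infty}(D)}=|D|^{-\frac1s}\|f\|_{L^{s,\infty}(D)}.$$
Recall that $(\fint_D|f|^\gamma)^{1/\gamma}\le C(\gamma,s)\vertiii{f}_{L^{s,\infty}(D)}$ for $0<\gamma<s$, and that $\vertiii{f}_{L^{s,\infty}(D)}\le(\fint_D|f|^s)^{1/s}$.

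\begin{theorem}\label{main}
Let $u$ solve \eqref{eq}, let $D$ be a $J$-John domain admissible for $u$, and let $w$ be the replacement of $u$ on $D$. There is $c\in\RR$ such that, for all $0<\ka<\infty$ and $t>0$,
\begin{equation}\label{rearr}
|\nabla(u-w)|^*(t)+\frac{(u-w-c)^*(t)}{t^{1/n}}\lesssim\Big(\frac{|\mu|(D)}{t^{1-1/n}}\Big)^{\frac1{p-1}}+\frac{|\mu|(D)}{t^{1-1/n}}\Big(\frac{\|\nabla u\|_{L^{\ka,\infty}(D)}}{t^{1/\ka}}\Big)^{2-p}.
\end{equation}
In particular, if $0<\ka\le q$, $r=|D|^{1/n}$ and
$$\frac1s=\frac{n-1}n+\frac{2-p}\ka,\qquad\frac1{s^*}=\frac1s-\frac1n,$$
then
\begin{multline}\label{mainest}
\vertiii{\nabla(u-w)}_{L^{s,\infty}(D)}+\frac1r\vertiii{u-w-c}_{L^{s^*,\infty}(D)}\\
\lesssim\Big(\frac{|\mu|(D)}{r^{n-1}}\Big)^{\frac1{p-1}}+\frac{|\mu|(D)}{r^{n-1}}\vertiii{\nabla u}^{2-p}_{L^{\ka,\infty}(D)}.
\end{multline}
The implicit constants depend only on $n,p,\Lambda,\ka$ and $J$.
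\end{theorem}

One has $s>\ka$ if $\ka<q$, and $s=q$ if $\ka=q$. Hence \emph{\eqref{classical} holds on every admissible John domain for all $0<\ka<q$, and it holds for $\ka=q$ with weak norms on both sides.}

The difficulty in the proof is the weight $|\nabla u|^{2-p}$, which appears when one passes from the energy of $u-w$ to its gradient. In \cite{NP} it is integrated along lines and then controlled by mixed norm estimates. Here we cut off the large values of $u$ instead. Where $u$ is bounded, even $|\nabla u|^p$ is under control, and the cut-off costs little in $W^{1,1}$. This gives a version of De Giorgi's isoperimetric inequality on balls well inside $D$ (Lemma \ref{degiorgi}).

Near $\partial D$ the weight cannot be controlled, so we never apply a Sobolev inequality with zero boundary values to $u-w$. We compare $u-w$ with its median at the center of $D$ along a chain of balls, and we truncate it on the small balls of the chain. The chain construction is standard \cite{HK}, and the splitting into large and small scales is Hedberg's device \cite{He}. No regularity theory for $w$ is used.

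We now list some consequences of the theorem and of its proof. First, if a larger cube is allowed, both endpoint norms are controlled by an arbitrarily small power of $\nabla u$ or of $u$, and the constant $c$ disappears. The next result contains both inequalities of Theorem \ref{NPthm} and their boundary version \cite[Theorem 2.8]{NP}.

\begin{theorem}\label{endpoint}
Let $u$ solve \eqref{eq}, let $\Sigma\in(1,2]$, and suppose that $Q_{\Sigma r}$ is admissible for $u$. Let $w$ be the replacement of $u$ on $Q_r$. For $\ka>0$ and $\ell\in\RR$, let $Y$ be either of the numbers
$$\Big(\fint_{Q_{\Sigma r}}|\nabla u|^\ka\Big)^{\frac1\ka},\qquad\frac1r\Big(\fint_{Q_{\Sigma r}}|u-\ell|^\ka\Big)^{\frac1\ka}.$$
Then, with a constant depending only on $n,p,\Lambda,\ka$ and $\Sigma$,
\begin{multline}\label{endest}
\vertiii{\nabla(u-w)}_{L^{q,\infty}(Q_r)}+\frac1r\vertiii{u-w}_{L^{q^*,\infty}(Q_r)}\\
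\lesssim\frac{|\mu|(Q_r)}{r^{n-1}}\Big[\Big(\frac{|\mu|(Q_{\Sigma r})}{r^{n-1}}\Big)^{\frac1{p-1}}+Y\Big]^{2-p}.
\end{multline}
\end{theorem}

Second, the Poincar\'e inequality of \cite[Corollary 1.3]{NP} holds without enlargement and with the Sobolev exponent. Inequalities of this kind go back to Buckley and Koskela \cite{BK}, who considered functions whose gradient satisfies a weak reverse H\"older inequality.

\begin{corollary}\label{poincare}
Let $u$ and $D$ be as in Theorem \ref{main}, $r=|D|^{1/n}$ and $0<\ka\le q$. Then
$$\inf_{c\in\RR}\vertiii{u-c}_{L^{\frac{n\ka}{n-\ka},\infty}(D)}\lesssim\Big(\frac{|\mu|(D)}{r^{n-p}}\Big)^{\frac1{p-1}}+r\vertiii{\nabla u}_{L^{\ka,\infty}(D)}.$$
\end{corollary}

Third, the method compares solutions with two different data. Quantitative dependence on $L^1$ data was studied through symmetrization by Alvino and Mercaldo \cite{AM}. We obtain a Lipschitz bound, for all $1<p<2$, in the spaces of the a priori estimates of \cite{B6}.

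\begin{theorem}\label{stability}
Let $u_1,u_2\in W^{1,p}_0(\Om)$ solve \eqref{eq} with data $\mu_1,\mu_2$. Then
\begin{multline*}
\|\nabla u_1-\nabla u_2\|_{L^{q,\infty}(\Om)}+\|u_1-u_2\|_{L^{q^*,\infty}(\Om)}\\
\le C(n,p,\Lambda)\big(|\mu_1|(\Om)+|\mu_2|(\Om)\big)^{\frac{2-p}{p-1}}\,|\mu_1-\mu_2|(\Om).
\end{multline*}
\end{theorem}

Finally, the following examples limit any further improvement.

\begin{theorem}\label{sharp}
{\rm(i)} For each $\ka\in(0,q]$ there is an $A$ for which \eqref{mainest} fails on balls if $s$ or $s^*$ is replaced by a larger exponent.

{\rm(ii)} Let $n=2$, let $D$ be the unit disc or the square $Q_1$, and let $0<\ka<2-p$ and $\gamma>0$. For a suitable $\Lambda=\Lambda(p)$, there is no constant $C$, independent of $A$ and $u$, such that
\begin{equation}\label{false}
\|u-w\|_{L^\gamma(D)}\le C|\mu|(D)^{\frac1{p-1}}+C|\mu|(D)\,\big\||u|+|\nabla u|\big\|_{L^\ka(D)}^{2-p}.
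\end{equation}

{\rm(iii)} Inequality \eqref{classical} fails for $\ka=q$. If $\ka<q$, neither weak norm in \eqref{endest} can be replaced by the corresponding Lebesgue norm.

{\rm(iv)} For $n=3$ and $D=Q_1$, there is an $A$ for which the bound
$$\|A(x,\nabla u)-A(x,\nabla w)\|_{L^\gamma(D)}\le C|\mu|(D)$$
fails for every $\gamma>1$.
\end{theorem}

By (ii), the constant $c$ in Theorem \ref{main} cannot be dropped, and the larger cube in Theorem \ref{NPthm} is really needed for the bounds on $u-w$. For $p<3/2$ the threshold in (ii) is exact, since \cite[Lemma 2.5]{NP} implies \eqref{false} on cubes for $\ka=2-p$ and $\gamma=(p-1)^2/2$. The gradient bound in \eqref{mainest} would follow by H\"older's inequality from a weak $L^{n/(n-1)}$ estimate for the difference of the fluxes. Part (iv) shows that such an estimate is false in general.

\section{Comparison estimates}

Implicit constants in this section depend on $n,p,\Lambda$ and on those of $\ka,\gamma,\sigma,\Sigma,J$ that occur in the statement at hand. We write $B_\rho$ for concentric balls of radius $\rho$. In Lemmas \ref{test}--\ref{reverse} they may also be concentric cubes $Q_\rho$. We set $T_k(\tau)=\max\{-k,\min\{\tau,k\}\}$. A \emph{median} of $f$ on $B$ is a number $m$ such that each of the sets $\{f\le m\}$ and $\{f\ge m\}$ fills at least half of $B$. We use the notation
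$$\En(u;B)=\sup_{a<b}\frac1{b-a}\int_{B\cap\{a<u<b\}}|\nabla u|^p\,dx.$$
Given two functions $u$ and $v$, and numbers $\lambda,G\ge0$, we put
\begin{equation}\label{gdef}
g=\frac{|\nabla v|^2}{(|\nabla u|+|\nabla v|)^{2-p}},\qquad\Phi_\lambda(G)=G^{\frac1p}+\lambda^{\frac{2-p}2}G^{\frac12},
\end{equation}
with $g=0$ where $\nabla v=0$. Considering the cases $|\nabla v|\ge|\nabla u|$ and $|\nabla v|<|\nabla u|$ separately gives the familiar inequality (cf.\ \cite{DM,NP})
\begin{equation}\label{point}
|\nabla v|\le2\,\Phi_{|\nabla u|}(g).
\end{equation}

The equation enters only through the following lemma.

\begin{lemma}\label{test}
Let $u$ solve \eqref{eq} and let $D$ be admissible for $u$.

{\rm(a)} If $0<\rho<\rho'$ and $B_{\rho'}\subset D$, then
$$\En(u;B_\rho)\lesssim|\mu|(B_{\rho'})+\frac1{\rho'-\rho}\int_{B_{\rho'}}|\nabla u|^{p-1}dx.$$

{\rm(b)} Let $U\subset D\cap\Om$ be open, and let $v\in W^{1,p}_0(U)$ be extended by zero. If $-\dv A(x,\nabla u-\nabla v)=\tilde\mu$ in $U$ for a finite measure $\tilde\mu$, then
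$$\int_{D\cap\{a<v<b\}}g\,dx\le2\Lambda\,|\mu-\tilde\mu|(U)\,(b-a)\qquad\text{for all }a<b.$$
\end{lemma}

\begin{proof}
A bounded $\varphi\in W^{1,p}_0(U)$ is a $W^{1,p}$-limit of functions in $C_0^\infty(U)$ bounded by $\|\varphi\|_\infty$. Thus, if $F\in L^{p/(p-1)}(U;\RR^n)$ and $-\dv F=\nu$ is a finite measure, then $|\int_UF\cdot\nabla\varphi\,dx|\le|\nu|(U)\|\varphi\|_\infty$. Let $\psi(\tau)=\int_0^\tau\mathbf 1_{(a,b)}$, so that $\psi(0)=0$ and $|\psi|\le b-a$.

For (a), take $\eta\in C_0^\infty(B_{\rho'})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|\nabla\eta|\lesssim1/(\rho'-\rho)$. In both admissible cases, $\eta\psi(u)\in W^{1,p}_0(B_{\rho'}\cap\Om)$. Testing with this function and using \eqref{growth} and \eqref{mono}, we get
$$\Lambda^{-1}\int_{\{a<u<b\}}\eta|\nabla u|^pdx\le(b-a)\Big(|\mu|(B_{\rho'})+\Lambda\int|\nabla u|^{p-1}|\nabla\eta|\,dx\Big).$$

For (b), take $F=A(x,\nabla u)-A(x,\nabla u-\nabla v)$ and $\varphi=\psi(v)$. By \eqref{mono}, $F\cdot\nabla v\ge g/(2\Lambda)$, and the claim follows.
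\end{proof}

The next lemma is the local form of the Marcinkiewicz estimates of \cite{B6}.

\begin{lemma}\label{marc}
Let $u\in W^{1,p}(B)$, where $B=B_\rho$, and let $m$ be a median of $u$ on $B$. Then
$$\|u-m\|_{L^{q^*,\infty}(B)}+\|\nabla u\|_{L^{q,\infty}(B)}\lesssim\En(u;B)^{\frac1{p-1}}.$$
\end{lemma}

\begin{proof}
We may assume that $\En=\En(u;B)$ is positive and finite. Zero is a median of $T_k(u-m)$, so the Sobolev--Poincar\'e inequality gives
$$k\,|\{|u-m|\ge k\}|^{\frac{n-p}{np}}\lesssim\|\nabla T_k(u-m)\|_{L^p(B)}\le(2k\En)^{\frac1p}.$$
This is the bound for $u-m$. It also yields
$$|\{|\nabla u|>\tau\}|\lesssim(\En k^{1-p})^{\frac n{n-p}}+\En k\tau^{-p}.$$
For $k=\En^{\frac1{n-1}}\tau^{\frac{n-p}{n-1}}$, both terms on the right equal $\En^{\frac n{n-1}}\tau^{-q}$.
\end{proof}

Since $p-1<q$, the last term in Lemma \ref{test}(a) is of lower order. This gives a short route to reverse H\"older inequalities of the kind proved in \cite{NP}.

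\begin{lemma}\label{reverse}
Let $u$ solve \eqref{eq}, let $D$ be admissible for $u$, and let $B_R\subset D$. Given $\gamma>0$ and $\ell\in\RR$, let $Y$ be either $(\fint_{B_R}|\nabla u|^\gamma)^{1/\gamma}$ or $R^{-1}(\fint_{B_R}|u-\ell|^\gamma)^{1/\gamma}$. Then, for $\sigma\in(0,1)$,
$$\En(u;B_{\sigma R})\lesssim|\mu|(B_R)+R^{n-1}Y^{p-1}.$$
\end{lemma}

\begin{proof}
By scaling we take $R=1$. We may assume $0<Y<\infty$, since $u$ is constant on $B_1$ if $Y=0$. Put $\En(\rho)=\En(u;B_\rho)$, which is finite for $\rho<1$ by Lemma \ref{test}(a).

Let $\ep\in(0,1)$ and $k=\ep^{-n/\gamma}Y$. According to the choice of $Y$, let $E$ be $B_\rho\cap\{|\nabla u|\ge k\}$ or $B_\rho\cap\{|u-\ell|\ge k\}$. Chebyshev's inequality gives $|E|\lesssim\ep^n$, so by Lemma \ref{marc}
$$\int_E|\nabla u|^{p-1}dx\lesssim\En(\rho)\int_0^{|E|}t^{\frac1n-1}dt\lesssim\ep\,\En(\rho).$$
In the first case, the integral of $|\nabla u|^{p-1}$ over $B_\rho\setminus E$ is at most $Ck^{p-1}$. In the second case, the inequalities of H\"older and Young bound it by
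$$C(k\En(\rho))^{\frac{p-1}p}\le C\ep\,\En(\rho)+C\ep^{1-p}k^{p-1}.$$
In either case, with $\alpha=(p-1)(1+n/\gamma)$,
$$\int_{B_\rho}|\nabla u|^{p-1}dx\lesssim\ep\,\En(\rho)+\ep^{-\alpha}Y^{p-1}\qquad(0<\rho<1).$$
We use this on $B_{\rho'}$, with $\ep$ a small multiple of $\rho'-\rho$, in Lemma \ref{test}(a). For $\sigma\le\rho<\rho'\le\frac{1+\sigma}2$ we obtain
$$\En(\rho)\le\tfrac12\En(\rho')+C|\mu|(B_1)+C(\rho'-\rho)^{-1-\alpha}Y^{p-1}.$$
As $\En$ is bounded on this interval, the iteration lemma \cite[Lemma 6.1]{Giu} removes the term $\frac12\En(\rho')$ and gives $\En(\sigma)\lesssim|\mu|(B_1)+Y^{p-1}$.
\end{proof}

We come to the isoperimetric inequality. Its constant does not involve the integral of $|\nabla u|^{2-p}$ over the ball.

\begin{lemma}\label{degiorgi}
Let $B$ be a ball of radius $R$, and let $u,v\in W^{1,p}(B)$ with $\En(u;B)\le\lambda^{p-1}R^{n-1}$ for some $\lambda>0$. Suppose that $a<b$ and that each of the sets $\{v\le a\}$ and $\{v\ge b\}$ has measure at least $8^{-n}|B|$. Then
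$$b-a\lesssim R\,\Phi_\lambda\Big(\fint_Bg\,\mathbf 1_{\{a<v<b\}}\,dx\Big).$$
\end{lemma}

\begin{proof}
By scaling we take $R=1$. Let $m$ be a median of $u$ on $B$. For $K\ge1$ define
$$\zeta=\min\Big\{1,\Big(2-\frac{|u-m|}{K\lambda}\Big)_+\Big\},\qquad f=\min\Big\{1,\frac{(v-a)_+}{b-a}\Big\},$$
and let $F=\{|u-m|<2K\lambda\}$. By the hypothesis, H\"older's inequality and Lemma \ref{marc},
\begin{equation}\label{cut}
\int_F|\nabla u|^pdx\le4K\lambda^p,\qquad\int_B|\nabla\zeta|\,dx\lesssim K^{\frac1p-1},\qquad|\{\zeta<1\}|\lesssim K^{-q^*}.
\end{equation}
For large $K$, the function $\zeta f$ therefore equals $0$ on a set of measure at least $8^{-n}|B|$ and equals $1$ on a set of measure at least $\frac12 8^{-n}|B|$. The $L^1$ Poincar\'e inequality then gives
$$1\lesssim\int_B|\nabla(\zeta f)|\,dx\le CK^{\frac1p-1}+\frac1{b-a}\int_{F\cap\{a<v<b\}}|\nabla v|\,dx.$$
We fix $K=K(n,p)$ so large that the first term on the right can be absorbed. With $G=\int_Bg\mathbf 1_{\{a<v<b\}}dx$, it follows from \eqref{point} and H\"older's inequality that
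$$b-a\lesssim G^{\frac1p}+G^{\frac12}\Big(\int_F|\nabla u|^{2-p}dx\Big)^{\frac12}.$$
Since $2-p<p$, the first bound in \eqref{cut} shows that the last integral is at most $C\lambda^{2-p}$.
\end{proof}

All our comparison estimates come from the next lemma.

\begin{lemma}\label{key}
Let $u$ solve \eqref{eq}, and let $D$ be a $J$-John domain admissible for $u$. Suppose that $v\in W^{1,p}(D)$ and $M\ge0$ satisfy
\begin{equation}\label{hyp}
\int_{D\cap\{a<v<b\}}g\,dx\le M(b-a)\qquad\text{for all }a<b.
\end{equation}
For $0<\ka<\infty$ put
$$\Theta(t)=\Big(\frac{M+|\mu|(D)}{t^{1-1/n}}\Big)^{\frac1{p-1}}+\frac{\|\nabla u\|_{L^{\ka,\infty}(D)}}{t^{1/\ka}}.$$
Then there is $c\in\RR$, depending only on $v$ and $D$, such that
$$|\nabla v|^*(t)+t^{-\frac1n}(v-c)^*(t)\lesssim M\,t^{\frac1n-1}\,\Theta(t)^{2-p}\qquad\text{for all }t>0.$$
\end{lemma}

\begin{proof}
We may assume that $M>0$ and that $\Theta$ is finite. With $\delta=\min\{1/q,1/\ka\}$ we have
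\begin{equation}\label{decay}
\Theta(t')\le(t/t')^\delta\,\Theta(t)\qquad\text{for }t'\ge t.
\end{equation}
Let $\gamma=\ka/2$. Every measurable $E\subset D$ with $|E|\le\tau$ satisfies
\begin{equation}\label{kolm}
\int_E|\nabla u|^\gamma dx\le\int_0^\tau\big(|\nabla u|^*\big)^\gamma\le2\tau\,\Theta(\tau)^\gamma.
\end{equation}

\medskip\noindent Step 1: Chains. Let $L=J\dist(x_0,\partial D)$ and $\theta=1-\frac1{8J}$. The John curve $\Gamma$ of a point $x\in D$ has length $l\le L$. We extend it by $\Gamma=x_0$ on $[l,L]$. The extension is $1$-Lipschitz and still satisfies $\dist(\Gamma(\tau),\partial D)\ge\tau/J$. For $i\ge0$, let $B^i$ be the ball with center $\Gamma(\theta^iL)$ and radius $r_i=\theta^iL/(8J)$. Consecutive centers are at most $r_i$ apart, so
\begin{equation}\label{chain}
B^{i+1}\subset2B^i,\qquad4B^i\subset D\cap B\big(x,(8J+4)r_i\big).
\end{equation}
The ball $B^0$ does not depend on $x$. Let $c$ be a median of $v$ on $B^0$, put $m_0=c$, and let $m_i$ be a median of $v$ on $B^i$. Since $|m_i-v(x)|\le2\fint_{B^i}|v-v(x)|$, we have $m_i\to v(x)$ whenever $x$ is a Lebesgue point of $v$.

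\medskip\noindent Step 2: The exceptional set. Fix $t>0$ and set
$$\rho=t^{\frac1n},\qquad\lambda=\Theta(t),\qquad k=KM\rho^{2-n}\lambda^{2-p},\qquad h=g\,\mathbf 1_{\{|v-c|<2k\}}.$$
Here $K\ge1$ will be chosen in Step 5, and until then no implicit constant depends on it. Consider the measure on $D$
$$\omega=\frac{|\nabla u|^\gamma}{\lambda^\gamma}\mathbf 1_{\{|\nabla u|>\lambda\}}\,dx+\frac t{Mk}\,h\,dx+\frac\rho{\lambda^{p-1}}\,|\mu|.$$
Since $|\{|\nabla u|>\lambda\}|\le t$, its first part has mass at most $2t$ by \eqref{kolm}. The second has mass at most $4t$ by \eqref{hyp}. The third has mass at most $t$, because $M+|\mu|(D)\le\lambda^{p-1}\rho^{n-1}$.

By the weak type $(1,1)$ inequality for the Hardy--Littlewood maximal function, there is a set $E$ with $|E|\le t$ such that $\omega(B(x,R))\le C(n)R^n$ for all $x\in D\setminus E$ and $R>0$. After adding a null set to $E$, we may assume that every $x\in D\setminus E$ is a Lebesgue point of $v$ and satisfies
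\begin{equation}\label{atx}
|\nabla u(x)|\lesssim\lambda,\qquad h(x)\lesssim Mk/t.
\end{equation}

From now on we fix $x\in D\setminus E$ and its chain. By \eqref{chain},
\begin{equation}\label{avg}
\fint_{4B^i}|\nabla u|^\gamma\lesssim\lambda^\gamma,\qquad\fint_{2B^i}h\lesssim\frac{Mk}t,\qquad|\mu|(4B^i)\lesssim\frac{\lambda^{p-1}r_i^n}\rho.
\end{equation}
We apply Lemma \ref{reverse} on $4B^i$ with $\sigma=1/2$. If $r_i<\rho$, we bound its right-hand side by \eqref{avg}. If $r_i\ge\rho$, we use \eqref{kolm} and $|\mu|(4B^i)\le|\mu|(D)$. The result is
\begin{equation}\label{lami}
\En(u;2B^i)\le\lambda_i^{p-1}(2r_i)^{n-1},\qquad\lambda_i=C\,\Theta\big(\max\{r_i,\rho\}^n\big).
\end{equation}
Half of $B^i$ and half of $B^{i+1}$ each have measure at least $8^{-n}|2B^i|$. Hence Lemma \ref{degiorgi} applies on $2B^i$ to every interval $(a,b)$ lying between $m_i$ and $m_{i+1}$, and it gives
\begin{equation}\label{link}
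b-a\lesssim r_i\,\Phi_{\lambda_i}\Big(\fint_{2B^i}g\,\mathbf 1_{\{a<v<b\}}\,dx\Big).
\end{equation}

\medskip\noindent Step 3: Large balls. Let $r_i\ge\rho$ and $d_i=|m_{i+1}-m_i|$. We use \eqref{link} for the whole interval between $m_i$ and $m_{i+1}$. Together with \eqref{hyp}, it gives $d_i\lesssim r_i\Phi_{\lambda_i}(Md_i/r_i^n)$. Solving for $d_i$, we find
$$d_i\lesssim r_i\Big(\frac M{r_i^{n-1}}\Big)^{\frac1{p-1}}+Mr_i^{2-n}\lambda_i^{2-p}\lesssim Mr_i^{2-n}\Theta(r_i^n)^{2-p}.$$
By \eqref{decay}, the right-hand side is at most $(k/K)(\rho/r_i)^{n-2+n\delta(2-p)}$. The exponent is positive, also when $n=2$. Therefore
\begin{equation}\label{large}
\sum_{r_i\ge\rho}|m_{i+1}-m_i|\lesssim k/K.
\end{equation}

\medskip\noindent Step 4: Small balls. Let $r_i<\rho$ and $T(\tau)=c+T_{2k}(\tau-c)$. If $T(m_i)\ne T(m_{i+1})$, the open interval $(a,b)$ with these endpoints lies between $m_i$ and $m_{i+1}$ and is contained in $(c-2k,c+2k)$. Thus $g\mathbf 1_{\{a<v<b\}}\le h$, and \eqref{link} and \eqref{avg} give
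$$|T(m_{i+1})-T(m_i)|\lesssim r_i\,\Phi_\lambda(Mk/t).$$
Put $\bar m=M\rho^{1-n}$, so that $\bar m\le\lambda^{p-1}$, $k=K\rho\bar m\lambda^{2-p}$ and $Mk/t=K\bar m^2\lambda^{2-p}$. Then
\begin{equation}\label{phi}
\Phi_\lambda(Mk/t)=K^{\frac1p}\bar m\,(\bar m\lambda)^{\frac{2-p}p}+K^{\frac12}\bar m\lambda^{2-p}\le2K^{\frac1p}\bar m\lambda^{2-p}=2K^{\frac1p-1}\frac k\rho.
\end{equation}
Summing the geometric series of radii, we obtain
\begin{equation}\label{small}
\sum_{r_i<\rho}|T(m_{i+1})-T(m_i)|\lesssim K^{\frac1p-1}k.
\end{equation}

\medskip\noindent Step 5: Conclusion. The map $T$ is $1$-Lipschitz, $T(m_0)=c$, and $m_i\to v(x)$. So \eqref{large} and \eqref{small} give
$$|T(v(x))-c|\le C\big(K^{-1}+K^{\frac1p-1}\big)k.$$
We fix $K$ so that the right-hand side is at most $k$. Since $T$ truncates only at distance $2k$ from $c$, this forces $|v(x)-c|\le k$. In particular $g(x)=h(x)$, and by \eqref{point}, \eqref{atx} and \eqref{phi},
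$$|\nabla v(x)|\lesssim\Phi_\lambda(Mk/t)\lesssim k/\rho.$$
Both bounds hold outside a set of measure at most $t$. As $k/\rho=KMt^{\frac1n-1}\Theta(t)^{2-p}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{test}(b) with $U=D\cap\Om$ and $\tilde\mu=0$, the function $v=u-w$ satisfies \eqref{hyp} with $M=2\Lambda|\mu|(D)$. Lemma \ref{key} then gives \eqref{rearr}. If $\ka\le q$ and $t\le|D|$, then $\Theta(t)\le(|D|/t)^{1/\ka}\Theta(|D|)$. Hence
$$Mt^{\frac1n-1}\Theta(t)^{2-p}\le\Big(\frac{|D|}t\Big)^{\frac1s}\frac M{r^{n-1}}\Theta(|D|)^{2-p},$$
which yields \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Let $D=Q_{\frac{1+\Sigma}2r}$, and let $H$ be the quantity in square brackets in \eqref{endest}. Lemmas \ref{marc} and \ref{reverse} give $\|\nabla u\|_{L^{q,\infty}(D)}\lesssim r^{n/q}H$. By Lemma \ref{test}(b) with $U=Q_r\cap\Om$, the function $v=u-w$ satisfies \eqref{hyp} on $D$ with $M=2\Lambda|\mu|(Q_r)$.

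We apply Lemma \ref{key} with $q$ in place of $\ka$, so that $\Theta(t)\lesssim(r^n/t)^{1/q}H$. Since $\frac{n-1}n+\frac{2-p}q=\frac1q$, we get
$$|\nabla v|^*(t)+t^{-\frac1n}(v-c)^*(t)\lesssim\Big(\frac{r^n}t\Big)^{\frac1q}\frac{|\mu|(Q_r)}{r^{n-1}}H^{2-p}.$$
The function $v$ vanishes on $D\setminus Q_r$. Hence $|c|\le(v-c)^*(t_0)$ for $t_0=\frac12|D\setminus Q_r|$, which is comparable to $r^n$. Now \eqref{endest} follows from $v^*\le(v-c)^*+|c|$ and $\frac1{q^*}=\frac1q-\frac1n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poincare}]
We may assume that $u$ is not constant. We repeat Steps 1 and 2 of Lemma \ref{key} with $M=0$ and without the middle term of $\omega$, taking the $m_i$ to be medians of $u$. Then \eqref{lami} still holds. By Lemma \ref{marc} on $2B^i$, both $m_i$ and $m_{i+1}$ lie within $Cr_i\lambda_i$ of a median of $u$ on $2B^i$. Since $\ka\le q<n$, we have $n\delta>1$ in \eqref{decay}. Therefore, for $x\in D\setminus E$,
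$$|u(x)-m_0|\lesssim\sum_ir_i\,\Theta\big(\max\{r_i,\rho\}^n\big)\lesssim\rho\,\Theta(t).$$
For $t\le|D|$ this gives $(u-m_0)^*(t)\lesssim r(|D|/t)^{\frac1\ka-\frac1n}\Theta(|D|)$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{stability}}

Let $D$ be a ball containing $\Om$ with $|D|\ge2|\Om|$. It is admissible for $u=u_1$. Put $v=u_1-u_2$ and $M_0=|\mu_1|(\Om)+|\mu_2|(\Om)$.

Testing the equation for $u_1$ with $\psi(u_1)$, where $\psi$ is the function in the proof of Lemma \ref{test}, we find $\En(u_1;D)\le\Lambda M_0$. Hence $\|\nabla u_1\|_{L^{q,\infty}(D)}\lesssim M_0^{1/(p-1)}$ by Lemma \ref{marc}. By Lemma \ref{test}(b) with $U=\Om$ and $\tilde\mu=\mu_2$, condition \eqref{hyp} holds with $M=2\Lambda|\mu_1-\mu_2|(\Om)\le2\Lambda M_0$.

In Lemma \ref{key} with $\ka=q$ we thus have $\Theta(t)\lesssim M_0^{1/(p-1)}t^{-1/q}$, and we obtain
$$t^{\frac1q}|\nabla v|^*(t)+t^{\frac1{q^*}}(v-c)^*(t)\lesssim M\,M_0^{\frac{2-p}{p-1}}\qquad\text{for all }t>0.$$
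The constant depends only on $n,p,\Lambda$, because $D$ is a ball. Since $v=0$ on at least half of $D$, we have $|c|\le(v-c)^*(|D|/4)$. This bounds $|D|^{1/q^*}|c|$ by the same right-hand side, and the theorem follows.\qed

\section{Proof of Theorem \ref{sharp}}

We use separable solutions in the spirit of Aronsson \cite{Ar}, with a bounded coefficient that makes them explicit. Let $Z$ be a zonal spherical harmonic of degree $N\ge2$ on $S^{n-1}$. For $n=2$ we take $Z=\cos N\vartheta$. We have $Z^2+|\nabla_SZ|^2>0$, because the corresponding Gegenbauer or Chebyshev polynomial has only simple zeros, all in $(-1,1)$. Let $\beta$ be a root of
\begin{equation}\label{beta}
(p-1)\beta^2+(n-p)\beta=N(N+n-2).
\end{equation}
With $Z$ evaluated at $x/|x|$, set
$$W=\frac{|x|^\beta Z}N,\qquad a(x)=\Big(\frac{\beta^2Z^2+|\nabla_SZ|^2}{N^2}\Big)^{\frac{2-p}2},\qquad A(x,\xi)=a(x)|\xi|^{p-2}\xi.$$
The coefficient $a$ lies between two positive constants, so \eqref{growth} and \eqref{mono} hold. Moreover,
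$$A(x,\nabla W)=\frac{|x|^{(\beta-1)(p-1)}}N\Big(\beta Z\frac x{|x|}+\nabla_SZ\Big).$$
By \eqref{beta} and $\Delta_SZ=-N(N+n-2)Z$, this field is divergence free in $\RR^n\setminus\{0\}$. In all the examples we take $\Om=D$.

\medskip\noindent Part (i). Let $\beta$ be the negative root of \eqref{beta}, with $N$ fixed so large that $(1-\beta)\ka>n$. For $0<\rho<1/2$, let $D=B((1+\rho)e_1,1)$, which lies in $\{|x|>\rho\}$. Fix a nonzero $\phi\in C_0^\infty(B(2e_1,1/2))$ and put
$$u(x)=W(x)+\ep\rho^\beta\phi(x/\rho)=\rho^\beta(W+\ep\phi)(x/\rho),\qquad\mu=-\dv A(x,\nabla u).$$
The replacement of $u$ on $D$ is $w=W$. On the support of $\phi$, the functions $a$ and $W$ are smooth and $\nabla W\ne0$. Thus $|\dv A(x,\nabla W+\ep\nabla\phi)|\le C\ep$ for small $\ep>0$. By homogeneity,
$$|\mu|(D)\le C\ep\rho^{(\beta-1)(p-1)+n-1},\qquad\|\nabla u\|_{L^\ka(D)}\le C\rho^{\beta-1+\frac n\ka}.$$
Since $\frac1{p-1}>1$, the right-hand side of \eqref{mainest} is at most $C\ep\rho^{\beta-1+n/s}+o(\ep)$ as $\ep\to0$. On the other hand, for every $\gamma>0$,
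$$\|\nabla(u-w)\|_{L^{\gamma,\infty}(D)}\gtrsim\ep\rho^{\beta-1+\frac n\gamma},\qquad\inf_c\|u-w-c\|_{L^{\gamma,\infty}(D)}\gtrsim\ep\rho^{\beta+\frac n\gamma}.$$
We divide by $\ep$, let $\ep\to0$, and then let $\rho\to0$. The first norm can appear on the left of \eqref{mainest} only if $\gamma\le s$, and the second only if $\gamma\le s^*$.

\medskip\noindent Part (ii). Let $n=2$ and let $\beta$ be the positive root. Then $N\le\beta\le N/\sqrt{p-1}$, and so
\begin{equation}\label{planar}
1\le a\le C(p),\qquad|x|^{\beta-1}\le|\nabla W|\le C(p)|x|^{\beta-1}.
\end{equation}
In particular, $\Lambda$ does not depend on $N$. The flux of $W$ is continuous at the origin, so $W$ is a solution in all of $\RR^2$.

Let $D$ be the unit disc. Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[3/4,\infty)$, and put
$$u=W+v,\qquad v=\frac\ep N\,\chi\big(N(1-|x|)\big),\qquad\mu=-\dv A(x,\nabla u).$$
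Again $w=W$. The gradient of $v$ is supported in the annulus $\{1-1/N<|x|<1\}$. There we have, uniformly in $N$,
$$|\nabla W|\approx1,\qquad|D^2W|+|\nabla a|\lesssim N,\qquad|\nabla v|\lesssim\ep,\qquad|D^2v|\lesssim\ep N.$$
For small $\ep$, the density of $\mu=-\dv[A(x,\nabla W+\nabla v)-A(x,\nabla W)]$ is therefore $O(\ep N)$ on the annulus and zero elsewhere. Hence $|\mu|(D)\lesssim\ep$.

Also, $u-w=\ep/N$ on $\{|x|<1/2\}$, and $\int_D(|u|+|\nabla u|)^\ka dx\lesssim N^{-1}+\ep^\ka$ by \eqref{planar}. Dividing \eqref{false} by $\ep$ and letting $\ep\to0$, we would get $N^{-1}\lesssim N^{-(2-p)/\ka}$. For $\ka<2-p$, this is false when $N$ is large.

The bi-Lipschitz map $\Xi(x)=x|x|/\max\{|x_1|,|x_2|\}$ carries the disc onto the square. It transforms $A$ into $|\det D\Xi|^{-1}D\Xi\,A(x,D\Xi^T\xi)$, which satisfies \eqref{growth}, \eqref{mono} and the conditions of \cite{NP} with a larger $\Lambda(p)$. It preserves $|\mu|(D)$ and changes the norms in \eqref{false} by bounded factors. This gives the example on $Q_1$.

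\medskip\noindent Part (iii). Take the $p$-Laplacian and
$$u_j=\min\Big\{j,\Big(|x|^{\frac{p-n}{p-1}}-2^{\frac{n-p}{p-1}}\Big)_+\Big\}.$$
The measure $-\Delta_pu_j$ is carried by two spheres, and its total variation does not depend on $j$. The replacement of $u_j$ on $(-1,1)^n$ is zero. For $\ka<q$, the norms of $u_j$ and $\nabla u_j$ in $L^\ka$ stay bounded, whereas $\|\nabla u_j\|_{L^q}$ and $\|u_j\|_{L^{q^*}}$ tend to infinity. This proves the assertion about \eqref{endest}. Since $2-p<1$, it also rules out \eqref{classical} for $\ka=q$.

\medskip\noindent Part (iv). Write $x=(x',x_3)$ and regard the planar $W$ and $a$ of part (ii) as functions of $x'$. Fix $N$ so large that $\alpha=(\beta-1)(2-p)>2$. Take nonzero, nonnegative functions $\phi_1\in C_0^\infty(\{|x'|<1\})$ and $\phi_2\in C_0^\infty((-1,1))$. For $0<\rho<1/2$, set
$$\lambda=\rho^{\beta-1},\qquad F=\lambda^{p-1}\phi_1(x'/\rho)\phi_2(x_3)\,e_3,\qquad\mu=-\dv F.$$
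On $D=(-1,1)^3$ we have $|\mu|(D)\approx\lambda^{p-1}\rho^2$. Let $u\in W+W_0^{1,p}(D)$ solve \eqref{eq}, so that $w=W$. Put $v=u-W$ and $S=A(x,\nabla u)-A(x,\nabla W)$, and define $g$ by \eqref{gdef} with $W$ in place of $u$.

We test $\dv(S-F)=0$ with $v$. Since $|\nabla W|\lesssim\lambda$ on the support of $F$, inequality \eqref{point} gives
$$\int_Dg\,dx\lesssim\lambda^{p-1}\int_{D\cap\{|x'|<\rho\}}\Phi_\lambda(g)\,dx.$$
By Young's inequality, $\int_Dg\,dx\lesssim\lambda^p\rho^2$. For the present $A$, \eqref{planar} gives
$$|S|\lesssim(|\nabla W|+|\nabla v|)^{p-2}|\nabla v|\le|x'|^{-\alpha/2}g^{1/2}.$$
The Cauchy--Schwarz inequality now yields, for $K\ge1$,
$$\int_{D\cap\{|x'|>K\rho\}}|S|\,dx\lesssim(\lambda^p\rho^2)^{\frac12}(K\rho)^{1-\frac\alpha2}\approx K^{1-\frac\alpha2}|\mu|(D).$$

Next we test with a fixed function in $C_0^\infty(D)$ that equals $x_3$ near the set $\{|x'|\le1/2\}\times\operatorname{supp}\phi_2$. This gives $\int_D|S|\,dx\gtrsim|\mu|(D)$. For a large $K$ independent of $\rho$, it follows that $\int_{D\cap\{|x'|\le K\rho\}}|S|\,dx\gtrsim|\mu|(D)$. By H\"older's inequality,
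$$\|S\|_{L^\gamma(D)}\gtrsim\rho^{-2(1-1/\gamma)}|\mu|(D).$$
For $\gamma>1$, the factor in front of $|\mu|(D)$ is unbounded as $\rho\to0$.\qed

\begin{remark}
Theorem \ref{stability} extends to entropy solutions with $L^1$ data. By \cite{B6}, such a solution and its gradient are almost everywhere limits of energy solutions and their gradients, with data converging in $L^1$. The weak norms are lower semicontinuous under this convergence. We have not determined how far the John condition in Theorem \ref{main} can be weakened, nor whether the flux bound of Theorem \ref{sharp}(iv) holds for $\gamma=1$.
\end{remark}

\end{document}
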